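\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\QH}{\boldsymbol{G\,(\mathbb{H})}}
\newcommand{\w}{\wedge}

\begin{document}

\begin{abstract}
We give an elementary proof of a result of de Andr\'es, Fern\'andez, Ivanov, Santisteban, Ugarte and Vassilev: there are left invariant quaternionic contact structures in dimension seven, with zero and with non-zero torsion, which are not locally conformally flat, and there is a conformally flat one with zero torsion on a non-nilpotent group. Non-flatness follows from one commutator of complex vector fields, and flatness from an explicit conformal factor. The original example with non-zero torsion turns out to be conformally flat, and a group found by Conti, Fern\'andez and Santisteban takes its place. We also give short proofs of the accompanying constructions of quaternionic K\"ahler and $Spin(7)$ metrics.
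\end{abstract}

\keywords{quaternionic contact structures, qc conformal flatness, Lie groups, special holonomy}
\subjclass{53C17, 53C26}
\title[Quaternionic contact structures and isotropic planes]{Left Invariant Quaternionic Contact Structures and Isotropic Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The boundary of quaternionic hyperbolic space carries a distribution of codimension three, which is the model for the quaternionic contact (\emph{qc}) structures of Biquard \cite{Biq}. With one point removed, this boundary is the quaternionic Heisenberg group $\QH$. A qc structure locally qc conformal to the model will be called \emph{qc-flat}. By a theorem of Ivanov and Vassilev \cite{IV}, qc-flatness is equivalent to the vanishing of a tensor $W^{qc}$ built from the curvature and torsion of the Biquard connection.

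The main result of de Andr\'es, Fern\'andez, Ivanov, Santisteban, Ugarte and Vassilev \cite{A1}, see also \cite{A2}, is the following. \emph{There are explicit left invariant qc structures on seven dimensional Lie groups, both with zero and with non-zero torsion endomorphism, which have $W^{qc}\neq0$ and are not qc-flat. There is also a non-nilpotent group with a left invariant qc structure which has zero torsion endomorphism, has $W^{qc}=0$ and is qc-flat.}

The argument in \cite{A1} obtains the torsion from the Ricci identities of \cite{IMV}. It then computes the Christoffel symbols of the Biquard connection through the Levi-Civita connection of a seven dimensional metric, evaluates $W^{qc}$, and applies \cite{IV}. Conti, Fern\'andez and Santisteban \cite{CFS} found further non-flat examples, again using $W^{qc}$ and \cite{IV}. Conti \cite[Example~34]{Con} treats a solvable example by decomposing the curvature of another canonical connection into irreducible parts.

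Our first purpose is to decide qc-flatness of the examples without any connection. On $\QH$, a complex horizontal plane on which the forms $d\eta_s$ vanish extends by left translation to an involutive plane field. In the non-flat examples a single commutator shows that such an extension can fail (Lemma~\ref{obstr}). The flat example $G_1$ is the complement of the center of $\QH$, with conformal factor $4/|q|^2$ (Lemma~\ref{domain}). The Biquard connection enters only in the assertions about the torsion, the scalar curvature and $W^{qc}$. These are derived from the definitions in Lemma~\ref{curv}, which leaves a line or two of arithmetic for each group. The main result is thus proved, in Theorems~\ref{m1}, \ref{m2} and \ref{m4}, without the theorems of \cite{IMV} and \cite{IV}.

One assertion of \cite{A1} has to be corrected. The structure with non-zero torsion on the group $G_3$ is claimed in \cite[Theorem~3.4\,b)]{A1} not to be qc-flat. This is false: the formula which flattens $G_1$ also flattens $G_3$ (Theorem~\ref{m3} and Remark~\ref{slip}). The existence statement above remains true. For its non-zero torsion part we use a group $G_4$ from \cite{CFS}, whose properties were first established there.

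The test by complex planes is adapted from four dimensional conformal geometry, where it is due to Penrose \cite{Pen}; for its formulation by a pair of vector fields see \cite{MN,DW}. Splitting a connection into self-dual and anti-self-dual parts is standard in dimension four \cite{AHS}, and Duchemin \cite{D} used this duality to study the curvature of qc $7$-manifolds.

Our second purpose is to shorten the proofs of the two other theorems of \cite{A1}, which construct quaternionic K\"ahler and $Spin(7)$ metrics. This is done in Section~\ref{metrics}, which is independent of the rest. We do not discuss the completeness or the exact holonomy of these metrics, nor the further examples in dimensions four and eight given in \cite{A1}.

\begin{conv}\hfill
\begin{enumerate}[a)]
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The indices $s,t$ run over $1,2,3$, and $l,m,r$ over $0,1,2,3$.
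\item $X,Y,Z,U$ are horizontal vector fields.
\item We abbreviate $\theta^{lm}=\theta^l\w\theta^m$ and $\eta_{st}=\eta_s\w\eta_t$.
\item The components of a quaternion are taken in the basis $1,\mathbf i,\mathbf j,\mathbf k$ and numbered $0,1,2,3$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds of dimension seven}

We recall the definitions and then prove three lemmas, which are independent of one another.

\subsection{Adapted coframes and the Biquard connection}

Let $\theta^0,\dots,\theta^3,\eta_1,\eta_2,\eta_3$ be a coframe on a $7$-manifold $M$, with dual frame $X_0,\dots,X_3,\xi_1,\xi_2,\xi_3$. Put
\[
H=\operatorname{span}\{X_l\},\quad V=\operatorname{span}\{\xi_s\},\quad g=\sum_l(\theta^l)^2,\quad
\omega_i=\theta^{0i}+\theta^{jk},
\]
and define $I_s$ on $H$ by $\omega_s=g(I_s\cdot,\cdot)$. The coframe defines a qc structure with Reeb fields $\xi_s$, and is called \emph{adapted}, if
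\[
(d\eta_s-2\omega_s)_{|H}=0,\qquad (\xi_s\lrcorner\, d\eta_t+\xi_t\lrcorner\, d\eta_s)_{|H}=0 .
\]
Both conditions clearly hold when
\begin{equation}\label{adapted}
d\eta_i\equiv2\omega_i+\lambda_j\w\eta_k+\eta_j\w\lambda_k \pmod{\eta_{jk}}
\end{equation}
for some $\lambda_1,\lambda_2,\lambda_3$ in the span of the $\theta^l$.

Such a structure has a canonical connection $\nabla$, the Biquard connection \cite{Biq,D}. Writing $T$ for its torsion, we need only the following defining properties:
\begin{enumerate}[i)]
\item $\nabla$ preserves $H$, $V$ and $g$;
\item $T(X,Y)=-[X,Y]_V=2\sum_s\omega_s(X,Y)\xi_s$;
\item for $\xi\in V$ the \emph{torsion endomorphism} $T_\xi X=T(\xi,X)_H$ is orthogonal to $sp(1)\oplus sp(1)=so(4)$, that is, it is symmetric.
\end{enumerate}
Let $R=[\nabla,\nabla]-\nabla_{[\ ,\ ]}$ and $R(X,Y,Z,U)=g(R(X,Y)Z,U)$. The normalized qc scalar curvature $S$ is defined by
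\begin{equation}\label{defS}
24S=\sum_{l,m}R(X_m,X_l,X_l,X_m).
\end{equation}
In dimension seven the qc conformal curvature \cite{IV} is
\begin{multline}\label{defW}
W^{qc}(X,Y,Z,U)=\frac14\Big[R(X,Y,Z,U)+\sum_sR(I_sX,I_sY,Z,U)\Big]\\
-\frac12\sum_s\omega_s(Z,U)\big[T^0(X,I_sY)-T^0(I_sX,Y)\big]
+\frac S4\Big[g\owedge g+\sum_s\omega_s\owedge\omega_s\Big](X,Y,Z,U).
\end{multline}
Here $T^0(X,Y)=\sum_sg(T_{\xi_s}I_sX,Y)$ and $(h\owedge h)(X,Y,Z,U)=2h(X,Z)h(Y,U)-2h(Y,Z)h(X,U)$.

All our adapted coframes will be \emph{diagonal}, by which we mean that
\begin{equation}\label{diag}
d\theta^0=0,\qquad d\theta^i=a_i\theta^{0i}+b_i\theta^{jk}\quad\text{on }H,
\end{equation}
for constant triples $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$. Every form $\alpha$ of the coframe satisfies $\alpha([X_l,X_m])=-d\alpha(X_l,X_m)$. Hence \eqref{diag} gives
\begin{equation}\label{bracket}
[X_0,X_i]-[X_j,X_k]=\delta_iX_i,\qquad \delta_i=b_i-a_i .
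\end{equation}

\subsection{The flat model and two homogeneous domains}

The group $\QH$ is $\mathbb H\times\operatorname{Im}\mathbb H$ with the product $(q_o,w_o)\circ(q,w)=(q_o+q,\,w_o+w+2\operatorname{Im}q_o\bar q)$. Its qc structure is given by the left invariant form
\[
\Theta=\tfrac12(dw-q\,d\bar q+dq\,\bar q),\qquad d\Theta=-dq\w d\bar q .
\]
A qc structure is qc-flat if, in suitable local coordinates $(q,w)$ about each point, $\eta=\mu\Psi\Theta$ with a positive function $\mu$ and an $SO(3)$-valued function $\Psi$. In particular $H=\ker\Theta$ in these coordinates.

Let $\mathbb K$ be $\mathbb H$ or $\mathbb C=\mathbb R+\mathbb R\mathbf i$, and let $\pi:\mathbb H\to\mathbb K$ be the orthogonal projection. On the domain $D_{\mathbb K}=\{\pi(q)\neq0\}\subset\QH$ put
\begin{equation}\label{model}
p=\tfrac12\pi(q),\qquad \eta=p^{-1}\Theta\,\bar p^{-1},\qquad \psi=p^{-1}dq,\qquad \theta=\psi-\tfrac12\eta .
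\end{equation}
The components $\theta^l,\eta_s$ form a coframe. Moreover $\eta=|p|^{-2}\,p^{-1}\Theta p$ has the form $\mu\Psi\Theta$, with $\mu=4/|\pi(q)|^2$.

\begin{lemma}\label{domain}
The coframe \eqref{model} is left invariant for a Lie group structure on $D_{\mathbb K}$. With $\nu=\psi-\pi(\psi)$, its structure equations are
\begin{equation}\label{modeleq}
d\psi=-\tfrac12\pi(\psi)\w\psi,\qquad
d\eta_i=2\omega_i-\tfrac12\eta_{jk}+\nu^j\w\eta_k+\eta_j\w\nu^k .
\end{equation}
\end{lemma}

\begin{proof}
The maps $(q,w)\mapsto(q_o,w_o)\circ(zq,zw\bar z)$, with $z\in\mathbb K\setminus\{0\}$, $q_o\perp\mathbb K$ and $w_o\in\operatorname{Im}\mathbb H$, form a group acting simply transitively on $D_{\mathbb K}$. They pull $p,dq,\Theta$ back to $zp,\,z\,dq,\,z\Theta\bar z$, so they preserve $\psi$ and $\eta$.

Since $\pi$ is left $\mathbb K$-linear, $\kappa=p^{-1}dp$ equals $\frac12\pi(\psi)=\frac12(\psi-\nu)$. Differentiating \eqref{model} and using $\bar\eta=-\eta$, $\bar\nu=-\nu$, we get $d\psi=-\kappa\w\psi$ and
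\[
d\eta=-\psi\w\bar\psi-\kappa\w\eta+\eta\w\bar\kappa
=-\theta\w\bar\theta-\tfrac14\eta\w\eta+\tfrac12(\nu\w\eta+\eta\w\nu).
\]
The $i$-th components of the last three summands are $2\omega_i$, $-\frac12\eta_{jk}$ and $\nu^j\w\eta_k+\eta_j\w\nu^k$.
\end{proof}

\subsection{An obstruction to qc-flatness}

\begin{lemma}\label{obstr}
If a diagonal coframe has $\delta_2=\delta_3$ and $\delta_1(\delta_2-\delta_1)\neq0$, then its qc structure is not qc-flat on any open set.
\end{lemma}

\begin{proof}
Put $Z_1=X_0+\sqrt{-1}X_1$ and $Z_2=X_2-\sqrt{-1}X_3$. Then \eqref{bracket} reads
\begin{equation}\label{cxbr}
[Z_1,Z_2]=\delta_2Z_2,\quad [\bar Z_1,\bar Z_2]=\delta_2\bar Z_2,\quad
[Z_1,\bar Z_1]+[Z_2,\bar Z_2]=-\delta_1(Z_1-\bar Z_1).
\end{equation}
Extend the tensor $\mathcal L(X,Y)=[X,Y]\bmod H$ complex bilinearly, and call a complex $2$-plane in $H\otimes\mathbb C$ \emph{isotropic} if $\mathcal L$ vanishes on it. The values of $\mathcal L$ span $TM/H$. By \eqref{cxbr}, the vectors $\mathcal L(Z_1,\bar Z_1)$, $\mathcal L(\bar Z_1,Z_2)$, $\mathcal L(Z_1,\bar Z_2)$ therefore form a basis of its complexification, and
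\[
\mathcal L(Z_1+f_1\bar Z_1+f\bar Z_2,\ Z_2+f_2\bar Z_1+f_3\bar Z_2)
=(f+f_2)\mathcal L(Z_1,\bar Z_1)+f_1\mathcal L(\bar Z_1,Z_2)+f_3\mathcal L(Z_1,\bar Z_2).
\]
So the isotropic planes complementary to $\operatorname{span}\{\bar Z_1,\bar Z_2\}$ are exactly those spanned by
\begin{equation}\label{pair}
Y_1=Z_1+f\bar Z_2,\qquad Y_2=Z_2-f\bar Z_1,\qquad f\in\mathbb C .
\end{equation}

On $\QH$ the bracket of two left invariant horizontal fields is central, so it vanishes as soon as it is horizontal. Thus every isotropic plane at a point of $\QH$ extends to a field of isotropic planes whose sections are closed under brackets. If our structure were qc-flat near a point $o$, the plane with $f=1$ at $o$ would have such an extension too. Near $o$ the extension is given by \eqref{pair}, with a smooth complex function $f$ such that $f(o)=1$. Writing $\epsilon=\delta_2-\delta_1$, we find from \eqref{cxbr} that
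\[
[Y_1,Y_2]=\delta_1fY_1+\delta_2Y_2+(\epsilon f-Y_1f)\bar Z_1+(\epsilon f^2-Y_2f)\bar Z_2 .
\]
Closure under brackets forces $Y_1f=\epsilon f$ and $Y_2f=\epsilon f^2$. Applying both sides of the identity to $f$ now gives $\epsilon^2f^2=(\delta_1+\delta_2)\epsilon f^2$. At $o$ this says $2\delta_1\epsilon=0$, a contradiction.
\end{proof}

\subsection{Torsion and curvature}

We regard $R$ and $W^{qc}$ as bilinear forms on $\Lambda^2H$. This bundle has the orthogonal basis $\Sigma_i^\pm=X_0\w X_i\pm X_j\w X_k$, with $|\Sigma_i^\pm|^2=2$ and $\omega_s(\Sigma_i^-)=0$. For a diagonal coframe put
\[
c_i=\tfrac12(b_i-b_j-b_k),\qquad x_i=a_i-c_i,\qquad A_i=x_jx_k-\delta_ix_i .
\]

\begin{lemma}\label{curv}
For a diagonal coframe the following hold.
\begin{enumerate}[a)]
\item $2g(T_{\xi_s}X_l,X_m)=d\theta^m(\xi_s,X_l)+d\theta^l(\xi_s,X_m)$.
\item $S=-\frac1{12}(A_1+A_2+A_3)$ and $W^{qc}(\Sigma_i^-,\Sigma_i^-)=A_i+4S$.
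\item If the torsion endomorphism vanishes, $c=-a$ and $A_1=A_2=A_3$, then $W^{qc}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_{lm}=g(\nabla X_l,X_m)=-\gamma_{ml}$. Then $g(T_{\xi_s}X_l,X_m)=\gamma_{lm}(\xi_s)+d\theta^m(\xi_s,X_l)$. The left side is symmetric in $l,m$, which gives a).

Since $T(X,Y)$ is vertical, $d\theta^m=\sum_l\theta^l\w\gamma_{lm}$ on $H$. As in Riemannian geometry, this system has a unique skew solution on $H$. By \eqref{diag} the solution is $\gamma_{0i}=a_i\theta^i$, $\gamma_{jk}=c_i\theta^i$. Put $\beta_i^\pm=\gamma_{0i}\pm\gamma_{jk}$. From $R(\cdot,\cdot,X_l,X_m)=d\gamma_{lm}-\sum_r\gamma_{lr}\w\gamma_{rm}$ we obtain
\begin{equation}\label{Rpm}
R(\,\cdot\,,\Sigma_i^\pm)=d\beta_i^\pm\pm\beta_j^\pm\w\beta_k^\pm,\qquad
\beta_i^\pm\equiv(a_i\pm c_i)\theta^i\pmod{\eta_1,\eta_2,\eta_3}.
\end{equation}
The multiples of the $\eta_t$ in $\beta_i^\pm$ contribute nothing on $\Sigma_s^-$, because $d\eta_t(\Sigma_s^-)=0$. Hence
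\begin{equation}\label{block}
\big(R(\Sigma_s^-,\Sigma_t^-)\big)_{s,t}=\operatorname{diag}(A_1,A_2,A_3).
\end{equation}
Taking the trace and using \eqref{defS}, we get
\[
A_1+A_2+A_3=-12S-\sum_i\big[R(X_0,X_i,X_j,X_k)+R(X_j,X_k,X_0,X_i)\big].
\]
The last sum is a multiple of the total alternation of $R$ on $H$, and it vanishes. Indeed, $(\nabla_XT)(Y,Z)$ is vertical, so by the first Bianchi identity $R(X,Y,Z,U)$ has the same cyclic sum over $X,Y,Z$ as $2\sum_s\omega_s(X,Y)g(T_{\xi_s}Z,U)$, and the latter tensor is symmetric in $Z,U$. This proves the formula for $S$.

On $\Lambda^2H$ the map $I_i$ changes the signs of $\Sigma_j^+,\Sigma_k^+$ and fixes the other four basis vectors. So the average of the actions of $\mathrm{id},I_1,I_2,I_3$ is the orthogonal projection $\sigma\mapsto\sigma^-$ onto $\operatorname{span}\{\Sigma_s^-\}$. If $\sigma'$ lies in this span, or if the torsion endomorphism vanishes, the term with $T^0$ drops out of \eqref{defW}, which becomes
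\[
W^{qc}(\sigma,\sigma')=R(\sigma^-,\sigma')+2S\langle\sigma^-,\sigma'\rangle .
\]
With \eqref{block} this completes b). In case c) we have $A_i+4S=0$ by b) and $R(\Sigma_s^-,\Sigma_t^+)=0$ by \eqref{Rpm}, so $W^{qc}=0$.
\end{proof}

\section{Examples}

Each group below is the simply connected Lie group with the stated structure equations, and carries the qc structure defined by its left invariant coframe. The groups $G_1,G_2,G_3$ are those of \cite{A1}. For the first two, the basis $e^1,\dots,e^7$ used there is $\theta^0,\dots,\theta^3,\eta_1,\eta_2,\eta_3$.

\subsection{Example 1: zero torsion, qc-flat}

The group $G_1$ is given by
\begin{equation}\label{ex1}
d\theta^0=0,\quad d\theta^i=-\theta^{0i}-2\theta^{jk}-\tfrac12(\theta^j\w\eta_k+\eta_j\w\theta^k),\quad
d\eta_i=2\omega_i-\tfrac12\eta_{jk}.
\end{equation}
Condition \eqref{adapted} holds with $\lambda=0$. The group is not nilpotent, since $\operatorname{tr}\operatorname{ad}X_0=3$.

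\begin{thrm}[{\cite[Theorem~3.2]{A1}}]\label{m1}
The qc structure on $G_1$ has the following properties.
\begin{enumerate}[a)]
\item Its torsion endomorphism vanishes and $S=-\frac12$.
\item It has $W^{qc}=0$ and is qc-flat.
\end{enumerate}
\end{thrm}

\begin{proof}
By \eqref{ex1}, $d\theta^m(\xi_s,X_l)$ is skew in $l,m$. Also $a_i=-1$ and $b_i=-2$, so $c_i=1$, $x_i=-2$ and $A_i=2$. Lemma~\ref{curv} gives a) and $W^{qc}=0$.

For $\mathbb K=\mathbb H$, equations \eqref{modeleq} read $d\psi^0=0$, $d\psi^i=-\psi^j\w\psi^k$ and $d\eta_i=2\omega_i-\frac12\eta_{jk}$. Substituting $\psi=\theta+\frac12\eta$ gives \eqref{ex1}. As $D_{\mathbb H}$ is simply connected, it is $G_1$. Thus $G_1$ is even globally qc conformal to the complement of the center of $\QH$.
\end{proof}

\subsection{Example 2: zero torsion, not qc-flat}

With $\lambda=(\frac12\theta^1,\theta^2,\theta^3)$, the group $G_2$ is given by
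\begin{equation}\label{ex2}
\begin{gathered}
d\theta^0=0,\quad d\theta^1=-\theta^{01}+\theta^{23},\quad d\theta^2=-\tfrac12\theta^{02},\quad d\theta^3=-\tfrac12\theta^{03},\\
d\eta_i=2\omega_i+\lambda_j\w\eta_k+\eta_j\w\lambda_k+\tfrac14\eta_{jk}.
\end{gathered}
\end{equation}
The first line defines a four dimensional Lie algebra. The second says that the forms $\tilde\eta_i=\eta_i+4\lambda_i$ satisfy $d\tilde\eta_i=\frac14\tilde\eta_j\w\tilde\eta_k$. So \eqref{ex2} is the direct sum of this algebra and $su(2)$, as noted in \cite{A2}.

\begin{thrm}[{\cite[Theorem~3.3]{A1}}]\label{m2}
The qc structure on $G_2$ has the following properties.
\begin{enumerate}[a)]
\item Its torsion endomorphism vanishes and $S=-\frac14$.
\item It has $W^{qc}\neq0$ and is not qc-flat.
\end{enumerate}
\end{thrm}

\begin{proof}
Here $a=(-1,-\frac12,-\frac12)$ and $b=(1,0,0)$, so $\delta=(2,\frac12,\frac12)$ and Lemma~\ref{obstr} applies. No $\eta_s$ occurs in the $d\theta^l$, and $x=(-\frac32,0,0)$, $A=(3,0,0)$. Lemma~\ref{curv} gives a) and $W^{qc}(\Sigma_1^-,\Sigma_1^-)=2$.
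\end{proof}

\subsection{Example 3: non-zero torsion, qc-flat}

This subsection contains the correction to \cite{A1} and is not needed for the main result. In terms of the basis used there for $G_3$, put $(\theta^0,\theta^1,\theta^2,\theta^3)=(-e^3,-e^4,e^1,e^2)$ and $\eta_s=e^{4+s}$. This leaves the $\omega_s$ unchanged, and the structure equations become
\begin{equation}\label{ex3}
\begin{aligned}
d\eta_1&=2\omega_1+\theta^2\w\eta_3+\eta_2\w\theta^3+\tfrac12\eta_{23},\\
d\eta_2&=2\omega_2+\theta^3\w\eta_1,\qquad d\eta_3=2\omega_3+\eta_1\w\theta^2,\\
d\theta^0&=0,\qquad d\theta^1=-\tfrac12d\eta_1,\\
d\theta^2&=-\tfrac32\omega_2-\tfrac34\theta^3\w\eta_1-\tfrac14\theta^0\w\eta_2+\tfrac14\theta^1\w\eta_3+\tfrac18\eta_{13},\\
d\theta^3&=-\tfrac32\omega_3+\tfrac34\theta^2\w\eta_1-\tfrac14\theta^0\w\eta_3-\tfrac14\theta^1\w\eta_2-\tfrac18\eta_{12}.
\end{aligned}
\end{equation}
Condition \eqref{adapted} holds with $\lambda=(0,\theta^2,\theta^3)$.

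\begin{thrm}\label{m3}
The qc structure on $G_3$ has the following properties.
\begin{enumerate}[a)]
\item Its torsion endomorphism is non-zero and $S=-1$, as stated in \cite[Theorem~3.4\,a)]{A1}.
\item It is qc-flat, contrary to \cite[Theorem~3.4\,b)]{A1}.
\end{enumerate}
\end{thrm}

\begin{proof}
Here $a=b=(-1,-\frac32,-\frac32)$, so $x_i=-2$ and $A_i=4$. Lemma~\ref{curv} gives $S=-1$ and $g(T_{\xi_2}X_0,X_2)=\frac18$.

For $\mathbb K=\mathbb C$ we have $\nu=\psi^2\mathbf j+\psi^3\mathbf k$. With $\psi=\theta+\frac12\eta$, the second equation of \eqref{modeleq} is the first two lines of \eqref{ex3}. The first equation reads
\[
d\psi^0=d\psi^1=0,\quad d\psi^2=-\tfrac12(\psi^0\w\psi^2-\psi^1\w\psi^3),\quad
d\psi^3=-\tfrac12(\psi^0\w\psi^3+\psi^1\w\psi^2),
\]
and $d\theta=d\psi-\frac12d\eta$ gives the remaining lines. So $G_3$, with its coframe, is the universal cover of $D_{\mathbb C}$.
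\end{proof}

\begin{rmrk}\label{slip}
The proof in \cite{A1} finds $R(e_1,e_2,e_3,e_4)=-\frac12$ and takes the other terms of the tensor $WR$ used there to vanish on these vectors. One of those terms is $\sum_s\omega_s\owedge I_sL_0$, with $L_0=\frac12T^0$. Its value is $-T^0(e_1,e_1)-T^0(e_2,e_2)=\frac14+\frac14$, which cancels the curvature term.
\end{rmrk}

\subsection{Example 4: non-zero torsion, not qc-flat}

The group $G_4$ is given by
\begin{equation}\label{ex4}
\begin{gathered}
d\theta^0=0,\qquad d\theta^1=-2\theta^{01},\\
d\theta^2=-\theta^{31}+\tfrac12(\theta^0\w\eta_2+\theta^1\w\eta_3),\qquad
d\theta^3=-\theta^{12}+\tfrac12(\theta^0\w\eta_3-\theta^1\w\eta_2),\\
d\eta_1=2\omega_1-\tfrac12\eta_{23},\qquad d\eta_2=2\omega_2-\theta^1\w\eta_3,\qquad d\eta_3=2\omega_3+\theta^1\w\eta_2 .
\end{gathered}
\end{equation}
This is the group of \cite{CFS} with parameter $-1$, written in the coframe $(e^1,e^4,e^2,e^3,2e^7,2e^5,2e^6)$. Condition \eqref{adapted} holds with $\lambda=(\theta^1,0,0)$. In terms of $\chi_\pm=\theta^2+\sqrt{-1}\,\theta^3\pm\frac12(\eta_2+\sqrt{-1}\,\eta_3)$, the last two lines are
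\[
d\chi_+=\theta^0\w\chi_+,\quad d\chi_-=-\theta^0\w\chi_--2\sqrt{-1}\,\theta^1\w\chi_+,\quad
d(\eta_1+\theta^1)=\operatorname{Im}(\bar\chi_+\w\chi_-),
\]
from which $d^2=0$ follows directly.

\begin{thrm}[{cf. \cite[Theorem~4.2 and Proposition~4.4]{CFS}}]\label{m4}
The qc structure on $G_4$ has the following properties.
\begin{enumerate}[a)]
\item Its torsion endomorphism is non-zero and $S=-\frac12$.
\item It has $W^{qc}\neq0$ and is not qc-flat.
\end{enumerate}
\end{thrm}

\begin{proof}
Here $a=(-2,0,0)$ and $b=(0,-1,-1)$, so $\delta=(2,-1,-1)$ and Lemma~\ref{obstr} applies. Further, $x=(-3,0,0)$ and $A=(6,0,0)$. Lemma~\ref{curv} gives $g(T_{\xi_2}X_0,X_2)=-\frac14$, $S=-\frac12$ and $W^{qc}(\Sigma_1^-,\Sigma_1^-)=4$.
\end{proof}

Theorems~\ref{m1}, \ref{m2} and \ref{m4} together prove the result stated in the Introduction.

\begin{rmrk}
Neither $G_3$ nor $G_4$ is locally qc homothetic to a 3-Sasakian manifold. Indeed, the proof of Lemma~\ref{curv}\,a) works for any adapted coframe and identifies $2g(T_{\xi_s}\cdot,\cdot)$ with the Lie derivative of $g$ along $\xi_s$, restricted to $H$. This vanishes in the 3-Sasakian case, where the $\xi_s$ are Killing fields, and a qc homothety does not change $\nabla$.
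\end{rmrk}

\section{Quaternionic K\"ahler and $Spin(7)$ metrics}\label{metrics}

Now let $M$ have dimension $4n+3$, $n\geq1$, with $TM=H\oplus V$ and $H=\ker(\eta_1,\eta_2,\eta_3)$ of rank $4n$. Let $H$ carry an almost quaternion hermitian structure with metric $g_H$ and fundamental forms $\omega_s$, extended by zero on $V$. We assume that, for a constant $\tau$,
\begin{equation}\label{tau}
d\eta_i=2\omega_i+2\tau\eta_{jk}.
\end{equation}
For example, $G_1$ has $\tau=-\frac14$. The arguments are local, so the $\eta_s$ need only be defined locally.

Let $J\subset(0,\infty)$ be an interval with coordinate $u$, and let $\zeta^0,\dots,\zeta^3$ be nowhere zero multiples of $du,\eta_1,\eta_2,\eta_3$. Then
\begin{equation}\label{aqh}
g=ug_H+\sum_l(\zeta^l)^2,\qquad F_i=u\omega_i+\zeta^0\w\zeta^i+\zeta^j\w\zeta^k
\end{equation}
is an almost quaternion hermitian structure on $M\times J$. We use two standard criteria. The structure is quaternionic K\"ahler if $\sum_sF_s^2$ is closed and the $F_s$ generate a differential ideal \cite{Sw}. For $n=1$, the form $\frac12(F_1^2+F_2^2-F_3^2)$ defines a $Spin(7)$ structure with metric $g$ \cite{BH}, which is parallel if this form is closed \cite{F}.

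\begin{thrm}[{\cite[Theorem~5.1]{A1}}]
Let $a$ be a constant such that $y=\tau u+au^2$ is positive on $J$. Then
\[
g=ug_H+y\sum_s\eta_s^2+\frac{du^2}{4y},\qquad F_i=u\omega_i+y\,\eta_{jk}+\tfrac12du\w\eta_i
\]
is a quaternionic K\"ahler structure on $M\times J$.
\end{thrm}

\begin{proof}
This is \eqref{aqh} with $\zeta^0=du/(2\sqrt y)$ and $\zeta^s=\sqrt y\,\eta_s$. Put $\alpha_s=u\eta_s$. By \eqref{tau}, $F_i=\frac12d\alpha_i+a\,\alpha_j\w\alpha_k$, whence $dF_i=2a(\alpha_k\w F_j-\alpha_j\w F_k)$. So the $F_s$ generate a differential ideal and $\sum_sF_s\w dF_s=0$.
\end{proof}

\begin{thrm}[{\cite[Theorem~6.1]{A1}}]
Let $n=1$, let $a$ be a constant such that $y=\frac15(\tau u-au^{-2/3})$ is positive on $J$, and let $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,-1)$. Put
\[
g=ug_H+y\sum_s\eta_s^2+\frac{du^2}{36y},\qquad F_i=u\omega_i+\varepsilon_i\big(\tfrac16du\w\eta_i-y\,\eta_{jk}\big).
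\]
Then $\Phi=F_1^2+F_2^2-F_3^2$ gives a parallel $Spin(7)$ structure with metric $g$ wherever it is defined.
\end{thrm}

\begin{proof}
This is \eqref{aqh} with $\zeta^0=du/(6\sqrt y)$ and $\zeta^s=\varepsilon_s\sqrt y\,\eta_s$. Put
\[
v=\omega_1^2=\omega_2^2=\omega_3^2,\quad P=\sum_i\omega_i\w\eta_i,\quad Q=\sum_i\omega_i\w\eta_{jk},\quad N=\eta_1\w\eta_{23}.
\]
By \eqref{tau}, $d\omega_i=2\tau(\eta_j\w\omega_k-\eta_k\w\omega_j)$, so $dP=6v-2\tau Q$ and $dN=2Q$. Therefore
\[
\Phi=u^2v+\frac u3\,du\w P-2uy\,Q-\frac y3\,du\w N
=d\Big[\frac{u^2}6P+\Big(\frac{au^{1/3}}5-\frac{\tau u^2}{30}\Big)N\Big]
\]
is closed.
\end{proof}

\end{document}
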